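\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\h}{H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Os}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\Ny}{\mathcal N}
\newcommand{\ip}{\mathfrak p}
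\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\dR}{\mathrm{dR}}

\title[Good primes in the Brauer--Manin obstruction]{Sharp conditions for a prime of good reduction to play a role in the Brauer--Manin obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let a variety over a number field have good reduction at a prime of residue characteristic $p$ and ramification index $e$. Suppose that the reduction is ordinary and $(p-1)\nmid e$, or that $p$ is odd and $e=1$. We prove that over the completion every Brauer class is the sum of an algebraic class and a class on the model. This removes the cohomological hypotheses from a theorem of Pagano. Conversely, every ramified prime plays a role in the Brauer--Manin obstruction on some simply connected surface, however large $p$ is. For each K3 surface in characteristic $p$ we determine exactly the ramification indices for which the prime plays a role on some lifting.
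\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a number field and let $V$ be a smooth, proper, geometrically integral variety over $k$. A class $\A\in\br(V)$ can be evaluated at local points; at a prime $\ip$ this gives a map $\ev_\A\colon V(k_\ip)\to\Q/\Z$. The ad\`elic points at which the local evaluations of $\A$ add up to zero form a closed set containing $V(k)$ \cite{Manin}. So, if $V$ has ad\`elic points, one non-constant evaluation map is enough to obstruct weak approximation. We follow the terminology of Pagano \cite{Pagano}.

\begin{defi}
The prime $\ip$ \emph{plays a role} in the Brauer--Manin obstruction on $V$ if $\ev_\A$ is non-constant on $V(k_\ip)$ for some $\A\in\br(V)$.
\end{defi}

The following question \cite[Question~1.2]{Pagano} grew out of one asked by Swinnerton-Dyer \cite[Question~1]{CSgood}.

\begin{question}\label{question}
If $\Pic(\bar V)$ is finitely generated and torsion-free, which primes can play a role?
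\end{question}

Let $\ip$ be a prime of good reduction, with residue characteristic $p$, absolute ramification index $e$ and special fibre $Y$. Bright and Newton \cite[Theorem~C]{BN} showed that if $V$ has a non-zero $2$-form and $Y$ is ordinary, then a prime above $\ip$ plays a role over some finite extension of $k$. Ambrosi, Newton and Pagano \cite{ANP} replaced ordinarity by a condition on Hodge numbers. In the other direction, for $V$ as in Question~\ref{question}, the prime plays no role if $e<p-1$ and $\h^0(Y,\Omega^1)=0$ \cite[Theorem~D]{BN}; see also \cite{Ieronymou}. By an observation of J.~Newton recorded after that theorem, this covers all odd unramified primes. For larger $e$ one has the following result.

\begin{known}[{Pagano, \cite[Theorems~1.3 and~1.4]{Pagano}}]
Every class in $\br(V)\{p\}$ has constant evaluation map at $\ip$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
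\item $Y$ is ordinary, $(p-1)\nmid e$, $\h^0(Y,\Omega^1)=0$ and $\h^1(\bar Y,\Z/p)=0$;
\item $V$ is a K3 surface, $Y$ is not ordinary and $e\le p-1$.
\end{enumerate}
\end{known}

Our first result removes both vanishing hypotheses from (i). It also treats unramified primes with no hypothesis on $V$. In this generality algebraic classes can have non-constant evaluation, as they do on elliptic curves. We show that nothing else contributes.

\begin{thm}\label{thm:main}
Let $\X$ be a smooth proper model of $X=V\times_kk_\ip$, with special fibre $Y$. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $Y$ is ordinary and $(p-1)\nmid e$;
\item $p$ is odd and $e=1$;
\item $e<p-1$ and $\dim\h^0(Y,\Omega^1)=\dim\h^0(X,\Omega^1)$.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
\br(X)=\br(\X)+\br_1(X).
\end{equation}
Thus every class has the same evaluation map as some algebraic class on $X$. Moreover, if $l$ is any prime with $\Pic(\bar V)[l]=0$, then every class in $\br(X)\{l\}$ has constant evaluation map. In particular, $\ip$ plays no role if $\Pic(\bar V)$ is torsion-free.
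\end{thm}

For projective $X$, equality \eqref{eq:main} was known up to finite index \cite{Qin}. For related results on zero-cycles on products of elliptic curves, see \cite{GH}.

One might expect the inequality $e<p-1$ alone to prevent $\ip$ from playing a role. This is false as soon as $e\geq 2$. The next theorem answers Question~\ref{question} for primes of good reduction, when $V$ is allowed to vary.

\begin{thm}\label{thm:ramified}
For a prime $\ip$ of a number field $k$, the following are equivalent:
\begin{enumerate}
\item $\ip$ plays a role on some $V/k$ which has good reduction at $\ip$ and for which $\Pic(\bar V)$ is finitely generated and torsion-free;
\item $\ip$ plays a role on some geometrically simply connected projective surface over $k$ with good reduction at $\ip$;
\item $p=2$ or $e\ge2$.
\end{enumerate}
\end{thm}

The new implication is (3)$\Rightarrow$(2) for odd $p$. It shows that the condition on $1$-forms cannot be dropped from \cite[Theorem~D]{BN} or from Theorem~\ref{thm:main}(c).

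Finally we consider K3 surfaces. The examples in \cite{Pagano} attain the boundary value $e=p-1$ of (i) for $p\le5$, and the boundary value $e=p$ of (ii) for $p=2$. We prove a converse for all $p$, all $e$ and all special fibres. A K3 surface is \emph{superspecial} if it is supersingular of Artin invariant $1$.

\begin{thm}\label{thm:K3}
Let $\ip$ be a prime of $k$ and let $Y$ be a K3 surface over $\bar\F_p$. The following are equivalent:
\begin{enumerate}
\item there are a finite extension $k'/k$, a prime $\ip'$ unramified over $\ip$, and a K3 surface $V/k'$ with good reduction at $\ip'$ and geometric special fibre $Y$, on which $\ip'$ plays a role;
\item either $Y$ is ordinary and $(p-1)\mid e$, or $Y$ is not ordinary and $e\ge p$.
\end{enumerate}
The class with non-constant evaluation can be taken of order $p$, unless $Y$ is superspecial and $e=p$. In that case classes of order $p$ always have constant evaluation, and the class can be taken of order $p^2$.
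\end{thm}

In particular, the condition $(p-1)\nmid e$ in Theorem~\ref{thm:main}(a) is optimal for every $p$. We do not control the degree of $k'/k$ in Theorem~\ref{thm:K3}.

\subsection{Notation}
For an abelian group $M$, we write $M[n]$ for its $n$-torsion and $M\{l\}$ for its $l$-primary torsion. The absolute Galois group of a field $F$ is $G_F$. A bar denotes base change to an algebraic closure, or to its ring of integers. We put $\br_1(X)=\ker(\br(X)\to\br(\bar X))$. Cohomology of finite flat group schemes is fppf cohomology. A smooth proper variety $Y$ in characteristic $p$ is \emph{ordinary} if $\h^i(Y,d\Omega_Y^j)=0$ for all $i,j$.

\subsection{Outline}
Section~\ref{sec:integral} studies classes which extend to the model over $\bar\Z_p$. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:ordinary} and~\ref{sec:small}. Section~\ref{sec:examples} constructs the surfaces of Theorem~\ref{thm:ramified}, and Section~\ref{sec:K3} proves Theorem~\ref{thm:K3}.

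\section{Integral classes}\label{sec:integral}

\subsection{The $p$-adic setting}
Let $L$ be a finite extension of $\Q_p$ with residue field $\ell$ and ramification index $e$. Let $f\colon\X\to\spec\Os_L$ be smooth and proper, with geometrically connected fibres $X$ and $Y$. We write $\mathrm R\Psi$ for nearby cycles on $\bar Y$.

\begin{defi}
A class in $\h^2(\bar X,\mu_N)$ is \emph{integral} if it comes from $\h^2(\bar\X,\mu_N)$.
\end{defi}

\begin{lemma}\label{lem:nearby}
We have $\RG(\bar\X,\mu_N)=\RG(\bar Y,\tau_{\le1}\mathrm R\Psi\mu_N)$. Hence there is an exact sequence
\[
0\to\h^2(\bar\X,\mu_N)\to\h^2(\bar X,\mu_N)\to\h^0(\bar Y,\mathrm R^2\Psi\mu_N).
\]
\end{lemma}
\begin{proof}
The flat cohomology of $\mu_N$ is the \'etale cohomology of $[\mathbb G_m\xrightarrow{N}\mathbb G_m]$. Let $S$ be a strict henselisation of $\bar\X$ at a point of $\bar Y$. It is a filtered union of regular local rings, in each of which a uniformiser of the ground field is prime. So $\Pic(S[1/p])=0$ and $S[1/p]^\times/S^\times=\Q$. Therefore $[S^\times\xrightarrow{N}S^\times]$ is quasi-isomorphic to $\tau_{\le1}\RG(S[1/p],\mu_N)$. Now apply proper base change.
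\end{proof}

\subsection{Descent of integral classes}
On the big fppf site we have $f_*\mu_N=\mu_N$ and $\mathrm R^1f_*\mu_N=\Pic_{\X/\Os_L}[N]$. The latter is proper and quasi-finite, hence finite. We abbreviate it to $\Pic[N]$, and we put $\mathcal F=\mathrm R^2f_*\mu_N$. The next lemma rests on a principle familiar from \cite{Raynaud}: flatness of one direct image makes the following one left exact.

\begin{lemma}\label{lem:separated}
Assume that $\Pic[N]$ is flat. Let $B$ be a reduced finite flat $\Os_L$-algebra, with normalisation $\tilde B$. Then $\mathcal F(B)\to\mathcal F(\tilde B)$ is injective.
\end{lemma}
\begin{proof}
Let $J$ be the Jacobson radical of $B$ and let $B_i=B+J^i\tilde B$. Then $B_0=\tilde B$, and $B_i=B$ for large $i$. It suffices to treat each inclusion $B_{i+1}\subset B_i$. These two rings share the ideal $I=JB_i$, so
\begin{equation}\label{eq:square}
B_{i+1}=B_i\times_{B_i/I}B_{i+1}/I .
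\end{equation}

Let $T$ be a flat $\Os_L$-scheme and $G$ a smooth affine commutative $\Os_L$-group scheme. Let $S$ be a strictly local ring of $T_{B_{i+1}}$, and put $S'=S\otimes_{B_{i+1}}B_i$. The sequence
\[
0\to G(S)\to G(S')\oplus G(S/IS)\to G(S'/IS')\to0
\]
is exact. Indeed, left exactness follows from flatness, and surjectivity holds because $S'$ is a product of henselian local rings. Finite morphisms have no higher \'etale direct images, so $\RG(T_{(-)},G)$ takes \eqref{eq:square} to a homotopy cartesian square. The same then holds for finite flat commutative $G$, which has a two-term resolution by smooth affine groups \cite[Theorem~III.A.5]{ADT}.

Apply this to $(T,G)=(\X,\mu_N)$, $(\spec\Os_L,\mu_N)$ and $(\spec\Os_L,\Pic[N])$. We find that $\RG(-,\tau_{\ge2}\mathrm Rf_*\mu_N)$ also takes \eqref{eq:square} to a homotopy cartesian square. In the lowest degree this gives an injection
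\[
\mathcal F(B_{i+1})\hookrightarrow\mathcal F(B_i)\oplus\mathcal F(B_{i+1}/I).
\]
The ring $B_{i+1}/I$ is a quotient of $B/J$, hence a product of fields. Its finite extension $B_i/I$ is therefore faithfully flat, so $\mathcal F(B_{i+1}/I)\to\mathcal F(B_i/I)$ is injective. The lemma follows.
\end{proof}

\begin{prop}\label{prop:descent}
If $\Pic[N]$ is flat, then every integral class $x\in\h^2(\bar X,\mu_N)^{G_L}$ comes from $\h^2(\X,\mu_N)$.
\end{prop}
\begin{proof}
The class $x$ comes from some $x'\in\h^2(\X_{\Os_{L'}},\mu_N)$, with $L'/L$ finite Galois. For $\sigma\in\mathrm{Gal}(L'/L)$, Lemma~\ref{lem:nearby} shows that $\sigma x'-x'$ dies over a further finite extension. So it is zero in $\mathcal F(\Os_{L'})$. The normalisation of $B=\Os_{L'}\otimes_{\Os_L}\Os_{L'}$ is $\prod_\sigma\Os_{L'}$. By Lemma~\ref{lem:separated}, the two pullbacks of $x'$ to $\mathcal F(B)$ agree, and $x'$ descends to $\mathcal F(\Os_L)$.

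The obstructions to lifting this section to $\h^2(\X,\mu_N)$ lie in $\h^2(\Os_L,\Pic[N])$ and in a quotient of $\h^3(\Os_L,\mu_N)$. Both groups vanish \cite[Lemma~III.1.1]{ADT}.
\end{proof}

\begin{corollary}\label{cor:reduction}
Suppose that, for all large $n$, the scheme $\Pic[p^n]$ is flat and every class in $\h^2(\bar X,\mu_{p^n})^{G_L}$ is integral. Then the conclusions of Theorem~\ref{thm:main} hold.
\end{corollary}
\begin{proof}
For $l\ne p$, the scheme $\Pic[l^n]$ is \'etale and $\mathrm R^2\Psi\mu_{l^n}=0$. So the hypothesis holds for every prime $l$. Lift $\A\in\br(X)\{l\}$ to $\h^2(X,\mu_{l^n})$, with $n$ large. By Proposition~\ref{prop:descent}, after subtracting a class on $\X$ we may assume that the lift dies on $\bar X$. Then $\A$ is algebraic. If $\Pic(\bar X)[l]=0$, then $\h^1(\bar X,\mu_{l^n})=0$, and the lift comes from $\h^2(L,\mu_{l^n})$. Finally, classes in $\br(\X)$ evaluate to zero, because $X(L)=\X(\Os_L)$ and $\br(\Os_L)=0$.
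\end{proof}

\subsection{Breuil--Kisin cohomology}\label{sec:BK}
Let $K$ be the completion of the maximal unramified extension of $L$, with ring of integers $\Os$ and residue field $\kappa=\bar\F_p$. Here $\X$ may be any smooth proper $\Os$-scheme with connected fibres. Lemma~\ref{lem:nearby} still holds, and it shows that integrality is unaffected by passing from $L$ to $K$.

Put $W=W(\kappa)$ and $\fS=W[[u]]$, with $\varphi(u)=u^p$. Choose a uniformiser $\pi$ and a generator $E$ of the kernel of $\fS\to\Os$, $u\mapsto\pi$. After multiplying $\pi$ by a Teichm\"uller unit, we can arrange that
\[
E(0)=p,\qquad E\equiv u^e\bmod p.
\]
Let $C$ be the completion of $\bar K$ and let $A=W(\Os_C^\flat)$. A system of $p$-power roots of $\pi$ defines a field $K_\infty$ and a flat map $\fS\to A$. We fix a generator of the Breuil--Kisin twist $\fS\{1\}$ on which Frobenius acts by $E^{-1}$, and we omit this twist from the notation.

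Let $D$ be the prismatic cohomology of $\X$ over $\fS$, with Frobenius $\Phi$. Put
\[
\fM_n=\h^2(D\otimes^{\mathbf L}\Z/p^n),\qquad \phi=E^{-1}\Phi .
\]
We use the same symbol for a semilinear map and for its linearisation. We need the following results.

\begin{enumerate}[label=(P\arabic*)]
\item Over any bounded prism, the prismatic cohomology of a smooth proper formal scheme is perfect and commutes with base change. Its Frobenius pullback reduces modulo $E$ to de Rham cohomology. When $E=p$, this pullback is crystalline cohomology, compatibly with that reduction. Line bundles have $\phi$-invariant Chern classes lifting the crystalline ones. See \cite[Theorem~1.8, Corollary~15.4]{BS} and \cite[\S\S5,~7]{BL}.

\item The map $\phi$ makes $\fM_n[1/u]$ an \'etale $\varphi$-module, and there is a $G_K$-equivariant identification
\[
\h^2(\bar X,\mu_{p^n})=(\fM_n\otimes_\fS W(C^\flat))^{\phi=1}.
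\]
The $G_{K_\infty}$-invariant classes are the elements of $\fM_n[1/u]^{\phi=1}$. This is the \'etale comparison \cite[Theorem~1.8]{BS}, together with Fontaine's theory of \'etale $\varphi$-modules.

\item The Nygaard filtration $\Ny^2\to\Ny^1\to\Ny^0=\varphi^*D$ carries linear maps $\Phi_i\colon\Ny^i\to D$ with $E^i\Phi_i=\Phi$. Multiplication by $E$ on $\Ny^{i-1}$ factors through $\Ny^i$, and the cone of $\Ny^{i-1}\to\Ny^i$ is $\Fil^i\RG_\dR(\X)$. Modulo $p^n$, the cone of $\Phi_i$ lies in degrees $>i$. The cone of $\Ny^1\to\Ny^0$ is $\RG(\X,\Os_\X)$, on which $\Phi$ induces the Hodge--Tate map $\RG(\X,\Os_\X)\to D/E$. See \cite[\S15]{BS} and \cite[\S5]{BL}.

\item Over $A$, where $\varphi$ is bijective, let $\mathrm{can}$ be the map $\Ny^1_A\to\varphi^*D_A\cong D_A$. Modulo $p^n$, the fibre of $\Phi_1-\mathrm{can}$ is $\RG(\bar Y,\tau_{\le1}\mathrm R\Psi\mu_{p^n})$, compatibly with (P2). See \cite[Theorem~10.1]{BMS} and \cite[Theorem~17.2]{BS}.
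\end{enumerate}

The Hodge--Tate spectral sequence modulo $p^n$ has a differential
\[
d_2\colon\h^0(\X,\Omega^1_{\X/\Os}/p^n)\to\h^2(\X,\Os_\X/p^n).
\]
Its image is the kernel of the Hodge--Tate map on $\h^2$. It vanishes if the $p$-adic completion of $\X$ lifts to $\fS/E^2$ \cite[Remark~4.13, Proposition~4.15]{BS}. For $n=1$, and under a hypothesis on Hodge numbers, a form of the next criterion is proved in \cite{ANP}.

\begin{lemma}\label{lem:poles}
\leavevmode
\begin{enumerate}
\item An integral class in $\h^2(\bar X,\mu_{p^n})$ lies in the image of $\fM_n\otimes A$.
\item If $\fM_n$ has no $u$-torsion and $d_2=0$, then every $x\in\fM_n$ with $\phi(x)=x$ is integral.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from (P4) and Lemma~\ref{lem:nearby}. In (2) we have $\Phi(1\otimes x)=Ex$. So the image of $1\otimes x$ in $\h^2(\X,\Os_\X/p^n)$ is killed by the Hodge--Tate map, and is therefore zero. Hence $1\otimes x$ lifts to some $\tilde x\in\h^2(\Ny^1/p^n)$. Since $\fM_n$ has no $E$-torsion, $\Phi_1(\tilde x)=x=\mathrm{can}(\tilde x)$. We conclude by (P4).
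\end{proof}

\section{Ordinary good reduction}\label{sec:ordinary}
In this section $Y$ is ordinary and $(p-1)\nmid e$. Consider the spectral sequence
\[
E_2^{q,r}=\h^q(\bar Y,\mathrm R^r\Psi\mu_{p^n})\Rightarrow\h^{q+r}(\bar X,\mu_{p^n}).
\]
For ordinary $Y$, Bloch and Kato \cite[Theorem~8.1 and (8.0.1)]{BK} give Galois equivariant isomorphisms
\[
E_2^{q,r}\cong\h^q(\bar Y,W_n\Omega^r_{\log})(1-r).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We check the hypotheses of Corollary~\ref{cor:reduction}. Since $(p-1)\nmid e$, the extension $L(\mu_p)/L$ is ramified. So some element of inertia has cyclotomic character $t\not\equiv1\bmod p$. It acts on $E_2^{q,r}$ by the scalar $t^{1-r}$. Thus $E_2^{0,2}$ has no non-zero invariants, and every invariant class in $\h^2(\bar X,\mu_{p^n})$ is integral by Lemma~\ref{lem:nearby}.

For the same reason, the differential $E_2^{0,1}\to E_2^{2,0}$ is zero. As $\h^0(\bar Y,W_n\Omega^1_{\log})=\Pic(\bar Y)[p^n]$, we get
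\begin{equation}\label{eq:count}
|\Pic(\bar X)[p^n]|=|\h^1(\bar Y,\Z/p^n)|\cdot|\Pic(\bar Y)[p^n]|.
\end{equation}
Let $P$ be the geometric special fibre of $\Pic[p^n]$. For a finite commutative group scheme $G$ killed by $p^n$, with Cartier dual $G^\vee$, we have $\Hom(G,P)=\h^1(\bar Y,G^\vee)$ \cite[Proposition~III.4.16]{Milne}. In particular $\Hom(\alpha_p,P)=\h^0(\bar Y,d\Os_{\bar Y})=0$. So the identity component of $P$ is multiplicative, of order
\[
|\Hom(\mu_{p^n},P)|=|\h^1(\bar Y,\Z/p^n)|.
\]
By \eqref{eq:count}, the two fibres of the finite scheme $\Pic[p^n]$ have the same order. Hence it is flat.
\end{proof}

\begin{rmk}
If $\h^0(Y,\Omega^1)=0$ and $\h^1(\bar Y,\Z/p)=0$, then \eqref{eq:count} gives $\Pic(\bar X)[p]=0$. So Theorem~\ref{thm:main}(a) contains part (i) of Pagano's theorem.
\end{rmk}

\section{Arbitrary good reduction}\label{sec:small}
In this section $e<p-1$, and we work over $\Os$. Let $\B$ be the N\'eron model of the Picard variety of $X_K$. It is an abelian scheme, since $X$ has good reduction.

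\begin{lemma}[Raynaud]\label{lem:raynaud}
The scheme $\B$ is a closed subgroup of $\Pic_{\X/\Os}$, and $\Pic[p^n]$ is flat for large $n$.
\end{lemma}
\begin{proof}
Since $e<p-1$, the proper group $\Pic^\tau_{\X/\Os}$ is flat \cite[Th\'eor\`eme~4.1.2]{Raynaud}. Line bundles extend to the regular scheme $\X\times\B$, so there is a homomorphism $\B\to\Pic^\tau$. For every $m$, the induced map from $\B[m]$ to the closure of its generic fibre in $\Pic[m]$ is an isomorphism \cite[Corollaire~3.3.6]{Raynaud74}. So $\B\to\Pic^\tau$ is a closed immersion. The quotient is finite and flat. If $N$ kills this quotient, then $\Pic[N]$ is an extension of it by $\B[N]$, and so is flat.
\end{proof}

The annihilator argument below is due to Li and Liu \cite[\S3]{LL}, who use it to prove the first assertion.

\begin{lemma}\label{lem:nopole}
The module $\fM_n$ has no $u$-torsion, and $\fM_n[1/u]^{\phi=1}\subset\fM_n$.
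\end{lemma}
\begin{proof}
Suppose that an ideal $J\subset\fS$ contains a power of $u$ and satisfies
\begin{equation}\label{eq:ann}
EJ\subset\varphi(J)\fS .
\end{equation}
If $(u^m)$ is its image in $\kappa[[u]]$, then $e+m\ge pm$. Hence $m=0$ and $J=\fS$.

Let $M$ be the $u$-power torsion of $\fM_n$, and $J$ its annihilator. As $\varphi$ is flat, $\varphi^*M$ has annihilator $\varphi(J)\fS$. By (P3), multiplication by $E$ on $\varphi^*M$ factors through the $u$-power torsion of $\h^2(\Ny^1/p^n)$, which $\Phi_1$ embeds in $M$. So \eqref{eq:ann} holds and $M=0$.

Now let $x\in\fM_n[1/u]^{\phi=1}$ and $J=\{s\in\fS:sx\in\fM_n\}$. By (P3), the map $\Phi_2$ is bijective on $\h^2$ modulo $p^n$. This gives a linear map $\psi\colon\fM_n\to\varphi^*\fM_n$ with $\Phi\psi=E^2$. After inverting $u$ we have $\psi(x)=E\otimes x$. Therefore $EJ$ annihilates $1\otimes x$ in $\varphi^*(\fM_n[1/u]/\fM_n)$. By flatness of $\varphi$, this is again \eqref{eq:ann}.
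\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
By Corollary~\ref{cor:reduction}, (P2) and Lemmas~\ref{lem:poles}, \ref{lem:raynaud} and~\ref{lem:nopole}, it remains to show that $d_2=0$. In case (b) we have $\Os=W$, so $\X\otimes_W\fS/E^2$ is a lifting of $\X$.

In case (c), a section of $\X$ defines a map to the dual abelian scheme $\B^\vee$. By Lemma~\ref{lem:raynaud}, its special fibre is the Albanese map of $\bar Y$. Pullback of $1$-forms along the Albanese map is injective \cite{Igusa}, hence bijective by our assumption. By induction on $m$, every global $1$-form on $\X$ modulo $\pi^m$ comes from $\B^\vee$. Deformations of abelian schemes are unobstructed, so $d_2$ vanishes for $\B^\vee$. It therefore vanishes for $\X$.
\end{proof}

\section{Ramified primes: examples}\label{sec:examples}
Until the proof of Theorem~\ref{thm:ramified}, we assume that $p$ is odd and $e\ge2$. Let $R$ be the localisation of $\Os_k$ at $\ip$, and let $L=k_\ip$. We shall construct a $\mathbb G_m$-torsor carrying a Brauer class which, on each fibre, is a cyclic algebra attached to a ramified character. We then cut this torsor down to a projective surface.

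\subsection{A ramified character}
\begin{lemma}\label{lem:H}
There is an exact sequence $0\to G\to H\to G\to0$ of finite flat commutative $R$-group schemes killed by $p$, with $G$ of order $p$, whose generic extension class $\chi\in\h^1(k,\Z/p)$ is ramified at $\ip$.
\end{lemma}
\begin{proof}
We first work over $\Os_L$. Finite flat commutative group schemes killed by $p$ are classified by finite free $\varphi$-modules over $\ell[[u]]$ whose Frobenius has cokernel killed by $u^e$. This equivalence is exact, and the module computes the restriction of the Galois representation to $G_{\ell((u))}\subset G_L$ \cite[\S2.3]{Kisin}. As $e\ge2$, we may take
\[
\varphi(e_1)=ue_1,\qquad\varphi(e_2)=e_1+ue_2 .
\]
This is a self-extension of a module of rank one. A splitting over $\bar\ell((u))$ would give a solution of $z^p-z=-u^{-1}$, and there is none. So the extension class is ramified.

The generic fibre of this sequence is described by two characters of $G_L$, with values in $\F_p^\times$ and $\Z/p$. Since $\ip$ is odd, both are restrictions of characters of $G_k$ with values in the same groups, by the Grunwald--Wang theorem. So the generic fibre descends to $k$. Intersecting the Hopf algebras over $k$ with those over $\Os_L$ gives the required sequence over $R$.
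\end{proof}

\begin{lemma}\label{lem:P}
There are a smooth projective $R$-scheme $\mathcal P$ of relative dimension $d\ge2$ and a very ample line bundle $\mathcal L$ on it such that:
\begin{enumerate}
\item the generic fibre $P$ is connected and simply connected over $\mathbb C$, and $\mathcal P(\Os_L)\ne\emptyset$;
\item the class $\nu\in\h^2(P,\mu_p)$ of $\mathcal L$ is non-zero on $\bar P$;
\item $\chi\cup\nu=0$ in $\h^3(P,\mu_p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $H$ and $G^\vee$ in projective abelian $R$-schemes $\B_1$ and $\B_2$ \cite[Th\'eor\`eme~3.1.1]{BBM}. The abelian scheme $\B=\B_1/H\times\B_2/G^\vee$ carries an $H$-torsor and a $G^\vee$-torsor. Let $\alpha\in\h^1(\B,G)$ be the image of the first, and let $\beta\in\h^1(\B,G^\vee)$ be the class of the second. Put $\nu_0=\alpha\cup\beta\in\h^2(\B,\mu_p)$. By the K\"unneth formula, $\nu_0$ is non-zero on the geometric generic fibre. On the generic fibre, the obstruction to lifting $\alpha$ to $H$ is $\pm\chi\cup\alpha$. Hence $\chi\cup\nu_0=0$.

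Let $\B'$ be the blow-up of $\B$ along $\B[2]$, and let $\rho\colon\B'\to\mathcal S$ be its quotient by $\pm1$. Since $p$ is odd, $\mathcal S$ is smooth and projective, and $\rho$ is finite flat of degree two. The exceptional divisor over the origin provides an $R$-point. The generic fibre is a Kummer variety, so it is simply connected over $\mathbb C$ \cite{Spanier}. Let $\nu_1\in\h^2(\mathcal S,\mu_p)$ be the norm of $\nu_0$. The projection formula gives $\chi\cup\nu_1=0$. On the geometric generic fibre we have $\rho^*\nu_1=2\nu_0\ne0$.

By Gabber's theorem \cite[Theorem~4.2.1]{CSbook}, the image of $\nu_1$ in $\br(\mathcal S)$ is the class of a Severi--Brauer scheme $\mathcal P\to\mathcal S$. This scheme has an $\Os_L$-point because $\br(\Os_L)=0$, so (1) holds. The pullback of $\nu_1$ is the class of a line bundle $\mathcal L$, which we make very ample by multiplying it by a suitable $p$-th power. This gives (3). Property (2) holds because projective spaces are connected and have trivial $\h^1$, so that pullback to $\bar P$ is injective on $\h^2$.
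\end{proof}

\subsection{The Brauer class}
Let $\mathcal Z=\mathcal P\times\mathbb P^2$. Let $\mathcal U\to\mathcal Z$ be the complement of the zero section in the line bundle $\mathcal M=\mathcal L\boxtimes\Os(-p)$. Denote the generic fibres by $Z$ and $U$.

\begin{lemma}\label{lem:U}
The manifold $U(\mathbb C)$ is simply connected. There are $\A\in\br(U)[p]$ and points $Q_0,Q_1\in\mathcal U(\Os_L)$, with distinct reductions, such that $\ev_\A(Q_0)\ne\ev_\A(Q_1)$.
\end{lemma}
\begin{proof}
The group $\pi_1(U(\mathbb C))$ is the cokernel of $c_1(\mathcal M)\colon\h_2(Z(\mathbb C),\Z)\to\Z$. The image contains $p$, from a line in $\mathbb P^2$. By Lemma~\ref{lem:P}(2) it also contains an integer prime to $p$.

In the Gysin sequence
\[
\h^2(U,\mu_p)\to\h^1(Z,\Z/p)\to\h^3(Z,\mu_p),
\]
the second map is cup product with $\nu$. So there is a class $\A\in\br(U)[p]$ with residue $\chi$ along the zero section. Choose $z_0,z_1\in\mathcal Z(\Os_L)$ with distinct reductions, and choose $Q_0$ above $z_0$. Identify the fibre above $z_1$ with $\spec\Os_L[t^{\pm1}]$. As $\br(\mathbb A^1_L)=\br(L)$, the restriction of $\A$ to this fibre is the cyclic algebra $\pm(\chi,t)$ plus a constant. Since $\chi$ is ramified, local class field theory shows that $(\chi,t)$ is non-constant for $t\in\Os_L^\times$. This provides $Q_1$.
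\end{proof}

\subsection{Proof of Theorem~\ref{thm:ramified}}
Clearly (2) implies (1), and (1) implies (3) by Theorem~\ref{thm:main}(b). Assume (3).

For $p=2$ we use Pagano's quartic K3 surface
\[
x^3y+y^3z+z^3w+w^3x+xyzw=0
\]
from \cite{Pagano22}. It has good reduction at $2$ and an $\F_2$-point. It carries a Brauer class whose refined Swan conductor is a nowhere vanishing $2$-form, and this remains true over every finite extension of $\Q_2$ \cite[\S\S2.6,~4.1]{Pagano}. By \cite[Theorem~B]{BN}, the evaluation map at $\ip$ is non-constant.

Let $p$ be odd. Embed $\mathcal P$ by $\mathcal L$, and $\mathbb P^2$ by $\Os(p)$, in complementary linear subspaces of a projective space over $R$. Let $\mathcal J$ be their join. Then
\[
\mathcal J\setminus(\mathcal P\sqcup\mathbb P^2)\cong\mathcal U .
\]
Here $\mathcal U$ has relative dimension $d+3$, and the boundary has relative dimension $d$.

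We apply Poonen's Bertini theorem with Taylor conditions \cite[Theorem~1.2]{Poonen} to the special fibre, $d+1$ times. At each step we choose a hypersurface which is transversal to the current smooth subvariety of $\mathcal U_\ell$, passes through the reductions of $Q_0$ and $Q_1$, and misses a point on each component of the current boundary. The final intersection is a smooth surface disjoint from the boundary.

Lift the equations to forms over $\Os_L$ vanishing at $Q_0$ and $Q_1$, and approximate these by forms over $R$. They cut out a projective scheme $\mathcal V\subset\mathcal U$, which is smooth over $R$ by the Jacobian criterion. If the approximation is close enough, Hensel's lemma gives points of $\mathcal V(\Os_L)$ as near as we like to $Q_0$ and $Q_1$. Since $\ev_\A$ is locally constant on $U(L)$, it is non-constant on $\mathcal V(\Os_L)$.

Finally, the transversal intersections of the given multidegree which miss the boundary form a smooth proper family over a connected base. So $\mathcal V(\mathbb C)$ is diffeomorphic to a general one. The latter is connected and simply connected, by Lemma~\ref{lem:U} and the Lefschetz theorem for smooth quasi-projective varieties \cite[Part~II, \S1.2]{GM}. \qed

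\section{The case of K3 surfaces}\label{sec:K3}
Let $Y$ be a K3 surface over $\kappa$, and keep the notation of Section~\ref{sec:BK}, with $L=k_\ip$. By Lemma~\ref{lem:poles}, we are looking for a lifting of $Y$ whose Breuil--Kisin cohomology has an invariant vector with a pole. We first show that this cohomology can be prescribed, and then we write down suitable modules.

\subsection{K3 modules}
Let $B$ be $\fS$ or $\fS_m=\fS/u^m$. Let $\fN$ be a free $B$-module of rank $22$ with a quadratic form $q$, such that $\langle x,y\rangle=q(x+y)-q(x)-q(y)$ is perfect. A \emph{hyperbolic pair} consists of vectors $a,b$ with $q(a)=q(b)=0$ and $\langle a,b\rangle=1$. Given such a pair, we write
\[
x=x_aa+x_1+x_bb,\qquad\lambda(E)x=Ex_aa+x_1+E^{-1}x_bb,
\]
where $x_1$ is orthogonal to $a$ and $b$.

\begin{defi}
A \emph{K3 module} is such an $\fN$ together with a semilinear map $\phi\colon\fN\to\fN[1/E]$ which can be written as $\lambda(E)F$, for some hyperbolic pair and some isometry $F\colon\varphi^*\fN\to\fN$. Its \emph{Hodge line} is the image of $\{v\in\varphi^*\fN:\phi(v)\in E\fN\}$ in $\varphi^*\fN/E$.
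\end{defi}

The Hodge line is spanned by $F^{-1}a$. If $v\in\varphi^*\fN$ is any isotropic lift of a generator, then inside $\varphi^*\fN[1/E]$ we have
\begin{equation}\label{eq:lattice}
\phi^{-1}(\fN)=BE^{-1}v+\{w\in\varphi^*\fN:\langle w,v\rangle\in EB\}.
\end{equation}
This is clear for $v=F^{-1}a$. If $v+Ew$ is also isotropic, then $\langle w,v\rangle=-Eq(w)$, so the right-hand side does not depend on the lift.

\begin{lemma}\label{lem:K3module}
Let $\X$ be a projective lifting of $Y$ to $\Os$. Then $\fM(\X)=\h^2(D)$ is a K3 module with Hodge line $\Fil^2\h^2_\dR(\X)$, and $\fM_n=\fM(\X)/p^n$.
\end{lemma}
\begin{proof}
The Hodge cohomology of $\X$ is free and lies in even total degrees. By (P1), the cohomology of $D$ is free and lies in even degrees. By (P3), the $\Ny^i$ have no odd cohomology. So every element of $\Fil^i\h^j_\dR$ lifts to some $v\in\varphi^*\h^j(D)$ with $\Phi(v)$ divisible by $E^i$.

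On $\h^4(D)$, the map $\Phi$ is thus $E^2$ times a unit, as one sees modulo $u$. Hence the class of a point of $Y$ lifts uniquely to a generator $\eta$ with $\Phi(\eta)=E^2\eta$. Cup product now defines a perfect form on $\fM=\fM(\X)$ compatible with $\phi$. It is even, by (P2) and the evenness of the K3 lattice. Put $q(x)=\langle x,x\rangle/2$.

Lift a generator of $\Fil^2\h^2_\dR$ to $v$ with $\phi(v)\in E\fM$. Then $E^2\mid q(v)$, so we can make $v$ isotropic without changing it modulo $E^2$. Complete it to a hyperbolic pair $v,w$. The orthogonal complement $M_1$ reduces into $\Fil^1$. Thus $\phi$ maps the self-dual lattice $\fS E^{-1}v\oplus M_1\oplus\fS Ew$ isometrically into $\fM$, and therefore onto $\fM$. Take $a=E^{-1}\phi(v)$ and $b=E\phi(w)$.
\end{proof}

In the same way, the prismatic $\h^2$ of $Y$ is a K3 module $\Lambda$ over $W$. The semilinear bijection $x\mapsto1\otimes x$ identifies it with $\h^2_{\mathrm{cris}}(Y/W)$. Write $\phi=\lambda(p)F$ on $\Lambda$, and define $\omega\in\Lambda/p$ by $F(\omega)=a$. Then $\kappa\omega$ corresponds to $\Fil^2\h^2_\dR(Y)$, and
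\begin{equation}\label{eq:Phi}
\Phi(x)=\langle x,\omega\rangle^p\,b\qquad(x\in\Lambda/p).
\end{equation}
So the lines $\kappa\omega$ and $\kappa b$ are intrinsic, and $Y$ is ordinary if and only if $\langle\omega,b\rangle\ne0$.

We use three standard facts. First, $\Pic(Y)/p$ injects into $\Lambda/p$ \cite{Deligne,Ogus}. Second, if $Y$ has finite height, then $\Lambda$ is the direct sum of its slope parts, and $\phi$ is bijective on the part $\Lambda_0$ of slope zero \cite{Katz}. Third, if $Y$ is supersingular, then $\Pic(Y)\otimes\Z_p=\Lambda^{\phi=1}$ has rank $22$ \cite{MP,KMP}, and the colength of $\Pic(Y)\otimes W$ in $\Lambda$ is the Artin invariant, which lies between $1$ and $10$ \cite{Artin,Ogus}. The first assertion below is due to Ogus.

\begin{lemma}\label{lem:position}
The surface $Y$ is superspecial if and only if $\kappa\omega=\kappa b$. If it is not superspecial, there is an ample line bundle whose Chern class $c$ is such that $\omega,b,c$ are linearly independent in $\Lambda/p$.
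\end{lemma}
\begin{proof}
The lattice $\Lambda'=\{x\in\Lambda:\phi(x)\in\Lambda\}$ and its image $\phi(\Lambda')$ are the preimages of $\omega^\perp$ and $b^\perp$. They have colength one and contain $\Pic(Y)\otimes W$. So they coincide if $Y$ is superspecial. If they coincide, then $\phi$ is bijective on $\Lambda'$. Hence $\Lambda'$ is spanned by invariant vectors, and $Y$ is superspecial.

In finite height, $\omega$ and $b$ are orthogonal to the non-degenerate subspace $\Lambda_0/p$, so any primitive ample class will do. In the supersingular case, Chern classes span a subspace of $\Lambda/p$ of dimension at least $12$, and every class in $\Pic(Y)/p$ has an ample representative.
\end{proof}

\subsection{Prescribing the cohomology of a lifting}
The next proof combines the local Torelli theorem with a Grothendieck--Messing argument over the rings $\fS_m$. The latter is a special case of the deformation theory developed by Ito \cite{Ito}.

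\begin{prop}\label{prop:realise}
Let $\xi$ be an ample line bundle on $Y$ whose Chern class $c\in\Lambda$ does not reduce into $\kappa\omega$. Let $\fN$ be a K3 module over $\fS$ with $\fN/u=\Lambda$, in which $c$ has a $\phi$-invariant lift $\tilde c$. Then $\fN\cong\fM(\X)$ for some projective lifting $\X$ of $Y$ to $\Os$.
\end{prop}
\begin{proof}
Write $\Fil^i$ for the Hodge filtration of $\h^2_\dR(Y)$. The Kodaira--Spencer map
\[
\h^1(Y,T_Y)\to\Hom(\Fil^2,\Fil^1/\Fil^2)
\]
is bijective. As $c\notin\Fil^2$, the deformations of $(Y,\xi)$ are unobstructed, and their tangent space corresponds to the maps with values in $c^\perp$ \cite{Deligne}. Formal liftings of $(Y,\xi)$ are projective.

Suppose we have a lifting $\X$ of $(Y,\xi)$ and an isomorphism $\fM(\X)/u^m\cong\fN/u^m$ lifting the identity of $\Lambda$. It suffices to modify $\X$, keeping it fixed modulo $\pi^m$, so that the isomorphism lifts modulo $u^{m+1}$.

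The Frobenius of $\fS_{m+1}$ factors through $\fS_m$. So all K3 modules over $\fS_{m+1}$ lifting $\fN/u^m$ have the same Frobenius pullback $M$. If two of them, with maps $\phi$ and $\phi'$, have the same Hodge line in $M/E$, then \eqref{eq:lattice} shows that $\phi'\phi^{-1}$ is an isometry between them. It lifts the identity, so it commutes with Frobenius. In general the two Hodge lines are isotropic and agree modulo $\pi^m$. They therefore differ by an element of $\Hom(\Fil^2,\Fil^1/\Fil^2)$.

A $\phi$-invariant vector of $\fN/u^m$ which is divisible by $u^i$ is divisible by $u^{pi}$. Hence $\tilde c$ agrees modulo $u^m$ with the Chern class of $\xi$ on $\X$, and the two define the same element of $M$. This element is orthogonal to the Hodge lines of both $\fN$ and $\fM(\X)$. So the difference of these two lines takes values in $c^\perp$.

It remains to check that if $\X'$ differs from $\X$ modulo $\pi^{m+1}$ by $\theta\in\h^1(Y,T_Y)$, then their Hodge lines differ by the Kodaira--Spencer image of $\theta$. Consider the prism
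\[
B=\fS_{m+1}\times_{\fS_m}\fS_{m+1}=\fS_{m+1}[\epsilon]/(\epsilon^2,u\epsilon),\qquad\varphi(\epsilon)=0.
\]
The two liftings glue to a K3 surface over $B/E$. By (P1), its de Rham cohomology is $M\otimes B/E$. The two projections show that the difference we want is the coefficient of $\epsilon$ in its Hodge line. We may compute this after setting $u=0$. We then have the first-order deformation $Y_\theta$, the prism $(W[\epsilon],p)$, and a Frobenius equivariant trivialisation of $\h^2_{\mathrm{cris}}(Y_\theta/W[\epsilon])$ lifting the identity. There is only one such trivialisation, because $\varphi(\epsilon)=0$ and Frobenius is an isogeny. So it is the one given by the Gauss--Manin connection, as required.
\end{proof}

The next lemma upgrades invariance under $G_{K_\infty}$ to invariance under $G_K$.

\begin{lemma}\label{lem:invariant}
Let $\X$ be a projective lifting of a non-ordinary $Y$. Then every $x\in\fM_n+p^{n-1}u^{-1}\fM_n$ with $\phi(x)=x$ is $G_K$-invariant.
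\end{lemma}
\begin{proof}
Let $\tau=[(\zeta_p,\zeta_{p^2},\dots)]-1\in A$, so that $\varphi(\tau)\in E\tau A^\times$. For $\sigma\in G_K$ we have $\sigma(u)/u\equiv1\bmod\varphi(\tau)$. The ideal $(u\tau)$ is stable under $\varphi$, and $A/(u\tau)$ has no $p$-torsion and no $E$-torsion. So $A/(u\tau)$ is a bounded prism, in which the map $\fS\to A$ agrees with its conjugate by $\sigma$. By base change, $(\sigma-1)\fM_n\subset u\tau\,\fM_n\otimes A$. Also $\sigma(u)^{-1}-u^{-1}\in u^{-1}E\tau A$, and $p^{n-1}u^{-1}E\in A/p^n$. Hence $\sigma x-x=\tau z$ with $z\in\fM_n\otimes A$.

Since $\tau z$ is $\phi$-invariant, $z$ is a unit multiple of $\Phi(z)$. By \eqref{eq:Phi}, $\Phi$ is nilpotent modulo the maximal ideal of $A$. So the least valuation $r$ of the coordinates of $z$ modulo $p$ is positive. It also satisfies $r\ge pr$. Thus $p\mid z$, and repeating the argument gives $z=0$.
\end{proof}

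\subsection{Construction of the classes}
\begin{prop}\label{prop:construction}
Assume condition (2) of Theorem~\ref{thm:K3}. Let $n=2$ if $Y$ is superspecial and $e=p$, and let $n=1$ otherwise. Then $Y$ has a projective lifting $\X$ to $\Os$ with a non-integral class $x\in\h^2(\bar X,\mu_{p^n})^{G_K}$.
\end{prop}
\begin{proof}
Put $\fN=\Lambda\otimes_W\fS$ and extend $F$ semilinearly. For any isometry $\gamma$ of $\fN$ with $\gamma\equiv1\bmod u$, the map
\[
\phi=\lambda(E)\gamma F
\]
makes $\fN$ a K3 module lifting $\Lambda$. In each case we choose $\gamma$ so that Proposition~\ref{prop:realise} applies, and we exhibit a $G_K$-invariant $x$ with a pole. Such an $x$ is not integral, by Lemma~\ref{lem:poles}(1).

\smallskip
\emph{Case 1: $Y$ is ordinary.} By the slope decomposition we may assume $F(a)=a$ and $F(b)=b$. Take $\gamma=1$ and $\tilde c=c\in\Lambda_0$ as in Lemma~\ref{lem:position}. Then $x=u^{-e/(p-1)}a$ is $\phi$-invariant modulo $p$. The projector onto $\fS a$ gives a $G_{K_\infty}$-equivariant projector on $\h^2(\bar X,\Z_p(1))$. It is $G_K$-equivariant, because restriction to $G_{K_\infty}$ is fully faithful on crystalline representations \cite[Corollary~2.1.14]{Kisin}. So $G_K$ acts on $\F_px$ by a character which has order prime to $p$ and is trivial on $G_{K_\infty}$. Finite subextensions of $K_\infty/K$ have $p$-power degree, so this character is trivial.

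\smallskip
\emph{Case 2: $Y$ is neither ordinary nor superspecial.} Take $c$ as in Lemma~\ref{lem:position}. The equation $F(c)=\lambda(p)^{-1}c$ shows that $p\mid c_a$ and $\langle c,\omega\rangle=0$ in $\kappa$. Hence $c_1\not\equiv0\bmod p$. By Hensel's lemma there is $\tilde c_1\equiv c_1\bmod u$, orthogonal to $a$ and $b$, such that
\[
\tilde c=(c_a/p)Ea+\tilde c_1+c_bb
\]
satisfies $q(\tilde c)=q(c)\in\Z_p$. Since $e\ge p$ and $\omega,b,c$ are independent, Hensel's lemma also gives $y\in\fN/p$ with
\[
y\equiv\omega\bmod u,\qquad q(y)=\langle y,\tilde c\rangle=0,\qquad y_a=\langle y,b\rangle=u^{e-p+1}.
\]
The two pairs
\[
\bigl(F(\tilde c),\,F(y)\bigr)\quad\text{and}\quad\bigl(\lambda(E)^{-1}\tilde c,\ u^{p-1}\lambda(E)^{-1}y\bigr)
\]
lie in $\fN/p$ and have the same values of $q$ and $\langle\,,\rangle$. Both reduce modulo $u$ to the independent pair $(F(c),a)$.

Recall that, given two such families of vectors, each part of a basis, the scheme of isometries carrying one to the other is smooth. Indeed, the orthogonal group is smooth, its Lie algebra consists of the alternating forms, and compatible prescribed rows of an alternating matrix can be completed. So there is an isometry of $\fN/p$, trivial modulo $u$, carrying the first pair to the second. Together with the identity of $\fN/u$, it defines an isometry modulo $pu$ carrying $F(\tilde c)$ to $\lambda(E)^{-1}\tilde c$. Lift it to an isometry $\gamma$ of $\fN$ with the same property.

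Now $\phi(\tilde c)=\tilde c$ and $\phi(y)=u^{p-1}y$. So $x=u^{-1}y$ is $\phi$-invariant, and Lemma~\ref{lem:invariant} applies.

\smallskip
\emph{Case 3: $Y$ is superspecial.} The even lattice $\Pic(Y)\otimes\Z_p$ has a form of rank $20$ modulo $p$, so it contains a hyperbolic pair $\xi_0,\xi_1$. Choose an ample $\xi\equiv\xi_0\bmod p$. Then $\xi,\xi_1$ span a unimodular plane. Its complement has a unimodular summand of rank $18$, which contains a hyperbolic pair $g,g'$.

The orthogonal complement in $\Lambda$ of these twenty dimensions is a hyperbolic plane. On it, $\phi$ has slope zero but does not preserve the lattice, so $\phi$ exchanges the two isotropic lines. After rescaling, we may take for $a,b$ a hyperbolic basis of this plane with $F(a)=b$ and $F(b)=a$. In particular, the class $c$ of $\xi$ does not reduce into $\kappa\omega=\kappa b$.

For $t\in u\fS$, let $\gamma$ send $a$ to $a+tg'$ and $g$ to $g-tb$, and fix $b$, $g'$ and the complement of these four vectors. Then $\phi(c)=c$, and
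\[
\phi(a)=E^{-1}b,\quad\phi(b)=Ea+tg',\quad\phi(g)=g-tE^{-1}b,\quad\phi(g')=g'.
\]
The vector $x=g+E\varphi(s)a+sb+s'g'$ is therefore $\phi$-invariant modulo $p^n$ provided that
\begin{equation}\label{eq:ss}
t\equiv\varphi(E)\varphi^2(s)-Es,\qquad s'-\varphi(s')\equiv t\varphi(s)\pmod{p^n}.
\end{equation}
If $e>p$, take
\[
s=u^{-1},\qquad t=u^{p(e-p)}-u^{e-1}.
\]
If $e=p$, choose $h\in W$ with $h-\varphi^2(h)=1$, and take
\[
s=h+pu^{-1},\qquad t=\varphi(E)\varphi^2(h)-Eh+p-pu^{p-1}.
\]
In both cases $t(0)=0$, the first congruence of \eqref{eq:ss} holds, and $t\in(p,u^p)$. Hence $E\varphi(s)$ and $t\varphi(s)$ lie in $\fS/p^n$. As $1-\varphi$ is surjective on $\fS$, the second congruence has a solution $s'\in\fS$. So $x\in\fN/p^n+p^{n-1}u^{-1}b$, and Lemma~\ref{lem:invariant} applies.
\end{proof}

\begin{prop}\label{prop:orderp}
Let $X$ be a K3 surface over a $p$-adic field $L$ with $e\le p$, having good superspecial reduction. Then every class in $\br(X)[p]$ has constant evaluation map.
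\end{prop}
\begin{proof}
Here $\Pic[p]=0$ and $d_2=0$, and the proof of Lemma~\ref{lem:K3module} applies to any smooth proper model. By Lemma~\ref{lem:poles}(2) and the proof of Corollary~\ref{cor:reduction}, it is enough to show that $\fM_1[1/u]^{\phi=1}\subset\fM_1$.

Suppose that $u^{-m}y$ is $\phi$-invariant, with $m\ge1$ and $y\in\fM_1\setminus u\fM_1$. Put $r=m(p-1)$ and write $\phi=\lambda(E)F$. Then
\[
F(y)=u^{r-e}y_aa+u^ry_1+u^{r+e}y_bb .
\]
This vector lies in $\fM_1\setminus u\fM_1$. So $y_a$ has valuation $e-r$, and $y$ reduces into $\kappa\omega=\kappa b$. Hence $y_b$ is a unit and $u\mid y_1$. Moreover $q(u^{-m}y)\in\F_p$, so $u^2$ divides $q(y)-q(y_1)=y_ay_b$. This gives $e\ge r+2\ge p+1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:K3}}
Classes of order prime to $p$ have constant evaluation, by the proof of Corollary~\ref{cor:reduction}. So (1) implies (2) by Pagano's theorem.

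Assume (2), and take $\X$, $n$ and $x$ as in Proposition~\ref{prop:construction}. As $K$ has cohomological dimension one, $x$ lifts to $\h^2(X,\mu_{p^n})$. Let $\A\in\br(X)[p^n]$ be the image of this lift. Line bundles extend from $X$ to $\X$ and $x$ is not integral, so $\A\notin\br(\X)$. Let $\mathcal K$ be the completion of $K(X)$ along $Y$, and let $\eta\in\X(\Os_{\mathcal K})$ be the tautological point. By purity for the Brauer group \cite[\S3.7]{CSbook}, we have $\A(\eta)\notin\br(\Os_{\mathcal K})$.

Let $R'\subset\Os$ be the strict henselisation of $\Os_k$ at $\ip$. There is a finitely generated $R'$-subalgebra $B\subset\Os$ such that $\X$ descends to a smooth projective scheme $\X_B$, and $\A$ descends to a $p^n$-torsion class on $\X_B[1/p]$. For any $N$, Greenberg's approximation theorem \cite{Greenberg} gives an $R'$-algebra map $B\to R'$ congruent to the inclusion modulo $\pi^N$. Let $(\X',\A')$ be the pullback along this map; its special fibre is $Y$. By smoothness, there is a point $\eta'\in\X'(\Os_{\mathcal K})$ congruent to $\eta$ modulo $\pi^N$. Evaluation on $\X_B(\mathcal K)$ is locally constant \cite[\S10.5]{CSbook}. So, for large $N$,
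\begin{equation}\label{eq:wild}
\A'(\eta')=\A(\eta)\notin\br(\Os_{\mathcal K}).
\end{equation}

The pair $(\X',\A')$ descends to the local ring of a number field $k'$ at a prime $\ip'$ unramified over $\ip$. Enlarging $k'$, we may assume that the special fibre has a rational point. Suppose that $\A'$ has Swan conductor zero at $\ip'$. Its residue is then constant, since $Y$ is simply connected. By \cite[Corollary~3.7]{BN}, over $k'_{\ip'}$ the class $\A'$ is the sum of a constant class and a class on the model. As $\br(K)=0$, this contradicts \eqref{eq:wild}.

So $\A'$ has a non-zero refined Swan conductor. On a K3 surface, its $1$-form is zero and its $2$-form vanishes nowhere. By \cite[Theorem~B]{BN}, the map $\ev_{\A'}$ is non-constant on every residue disc. This proves (1). The assertions about orders follow from the value of $n$ and Proposition~\ref{prop:orderp}. \qed

\end{document}
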